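\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cz}{Calder\'on--Zygmund}

\begin{document}

\title[Weighted compactness of bilinear commutators]
{Weighted compactness of bilinear commutators: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The compactness on weighted Lebesgue spaces of commutators of bilinear
\cz\ operators with $CMO$ functions is deduced directly from their
$BMO$ norm estimate on the same spaces and the Arzel\`a--Ascoli theorem.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

In \cite{BDMT}, B\'enyi, Dami\'an, Moen and Torres proved that commuting
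a bilinear \cz\ operator with a $CMO$ function produces a compact
operator on certain products of weighted Lebesgue spaces. The unweighted
result is due to B\'enyi and Torres \cite{BT}, and the linear
predecessors of the two theorems are those of Clop and Cruz \cite{CC} and
of Uchiyama \cite{U}, respectively. Each of these proofs verifies the
conditions of a Fr\'echet--Kolmogorov criterion, whose weighted form was
later broadened by Xue, Yabuta and Yan \cite{XYY}. A second approach,
extrapolation of compactness, was developed by Cao, Olivo and Yabuta
\cite{COY} and by Hyt\"onen and Lappas \cite{HL}; see also the recent
work of Kakaroumpas and Lappas \cite{KL}. It takes the unweighted theorem
as known and transfers it to weighted spaces by interpolation.

How much of this machinery does the theorem require? Both approaches
start from the estimate of the norm of a commutator by the $BMO$ norm of
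its symbol. We shall see that no other weighted inequality is needed.
When applied to suitable auxiliary symbols, this estimate already
controls the commutator at infinity and near the diagonal, and the part
that remains has a bounded kernel which is Lipschitz in $x$.

We keep the setting of \cite{BDMT}. A bilinear \cz\ operator $T$ on
$\R^n$ is bounded from $L^{q_1}\times L^{q_2}$ to $L^q$ for some
$1<q_1,q_2<\infty$ with $1/q=1/q_1+1/q_2$, and has a kernel $K$ which,
off the diagonal $x=y=z$, satisfies
\begin{equation}\label{kernel}
|\nabla^j K(x,y,z)|\lesssim (|x-y|+|x-z|)^{-2n-j},\qquad j=0,1.
\end{equation}
The operator and its kernel are related by
\begin{equation}\label{association}
T(f,g)(x)=\iint_{\R^{2n}}K(x,y,z)f(y)g(z)\,dydz
\end{equation}
for $f,g\in L^\infty_c$ and almost every $x\notin\supp f\cap\supp g$.

Write $\langle h\rangle_Q$ for the average of $h$ over a cube $Q$, so
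that $\|b\|_{BMO}=\sup_Q\langle|b-\langle b\rangle_Q|\rangle_Q$, and let
$CMO$ be the closure of $C_c^\infty(\R^n)$ in $BMO$. For $b\in BMO$ and
${\bf b}=(b_1,b_2)\in BMO\times BMO$, the commutators are given on
$L_c^\infty\times L_c^\infty$ by
\begin{align*}
[b,T]_1(f,g)&=T(bf,g)-bT(f,g),\\
[b,T]_2(f,g)&=T(f,bg)-bT(f,g),\\
[{\bf b},T]&=[b_2,[b_1,T]_1]_2.
\end{align*}
A bilinear operator is called compact when it maps the product of the
two unit balls onto a precompact set.

Throughout, ${\bf p}=(p_1,p_2)\in(1,\infty)\times(1,\infty)$ and
$1/p=1/p_1+1/p_2$. Weights are positive and finite almost everywhere.
For ${\bf w}=(w_1,w_2)$ put $\nu_{\bf w}=w_1^{p/p_1}w_2^{p/p_2}$ and
$\sigma_i=w_i^{1-p_i'}$. The class ${\bf A_p}$ is defined by
\begin{equation}\label{Ap}
\sup_Q\,\langle\nu_{\bf w}\rangle_Q\,
\langle\sigma_1\rangle_Q^{p/p_1'}\,
\langle\sigma_2\rangle_Q^{p/p_2'}<\infty .
\end{equation}
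We denote by $\|S\|$ the norm of a bilinear operator
$S:L^{p_1}(w_1)\times L^{p_2}(w_2)\to L^p(\nu_{\bf w})$. For every such
${\bf p}$ and every ${\bf w}\in{\bf A_p}$, Lerner et al.\
\cite[Theorem 3.18]{LOPTT} proved that
\begin{equation}\label{bound}
\|[a,T]_1\|+\|[a,T]_2\|\lesssim\|a\|_{BMO},\qquad a\in BMO,
\end{equation}
and P\'erez et al.\ \cite[Theorem 1.1]{PPTT} proved that
\begin{equation}\label{bound2}
\|[{\bf b},T]\|\lesssim\|b_1\|_{BMO}\|b_2\|_{BMO},
\qquad b_1,b_2\in BMO.
\end{equation}
These are the estimates by which the commutators extend to the weighted
spaces in the first place. They are the only results about singular
integrals that we quote, and from them we obtain the following theorems.

\begin{theorem}\label{single}
Let ${\bf p}\in(1,\infty)\times(1,\infty)$ and ${\bf w}\in{\bf A_p}$.
If $b\in CMO$, then $[b,T]_1$ and $[b,T]_2$ map
$L^{p_1}(w_1)\times L^{p_2}(w_2)$ compactly into $L^p(\nu_{\bf w})$.
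\end{theorem}

The iterated case will be an immediate consequence.

\begin{theorem}\label{iterated}
Let ${\bf p}\in(1,\infty)\times(1,\infty)$ and ${\bf w}\in{\bf A_p}$.
If ${\bf b}\in CMO\times CMO$, then $[{\bf b},T]$ maps
$L^{p_1}(w_1)\times L^{p_2}(w_2)$ compactly into $L^p(\nu_{\bf w})$.
\end{theorem}

Theorems 1.1 and 1.2 of \cite{BDMT} are the case $p>1$ and
${\bf w}\in A_p\times A_p\subset{\bf A_p}$, while Theorems 3.1 and 3.2
there are the case $p>1$, ${\bf w}\in{\bf A_p}$ and
$\nu_{\bf w}\in A_p$. The wider range stated above is already known
through extrapolation; see \cite{COY} and, for $p>1$, \cite{HL}. The
contribution of this note is the proof.

Section \ref{proofs} contains the whole argument. In Section
\ref{closing} we compare it with the earlier ones and record what it
gives for more general weights.

\section{Proofs of the theorems}\label{proofs}

We will write the commutator as a compact operator plus one of small
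norm. For linear commutators this strategy is used by Lacey and Li
\cite{LL} and by Hyt\"onen, Oikari and Sinko \cite[Section 5]{HOS}; see
also Oikari \cite{O} for an argument that splits the operator according
to the support of the symbol. Two further ingredients are borrowed.
Freezing a continuous symbol on the cells of a fine partition is the idea
behind Kasparov's lemma on pseudolocal operators
\cite[Section 5.4]{HR}, and logarithmic cutoffs of small $BMO$ norm are a
classical device, see for instance \cite{BLS}. We are not aware of an
earlier use of such a cutoff as a second symbol, as in Lemma
\ref{cutoff} below.

The space $L^p(\nu_{\bf w})$ is complete for the metric
$\|u-v\|_{L^p(\nu_{\bf w})}^{\min(1,p)}$, so its precompact sets are the
totally bounded ones. Consequently, also when $p<1$, compactness of
bilinear operators is preserved by finite sums, by limits in norm, and by
multiplying either input or the output by a fixed bounded function. It
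can also be tested on dense subspaces. We therefore carry out all
computations for $f\in L^\infty_c\cap L^{p_1}(w_1)$ and
$g\in L^\infty_c\cap L^{p_2}(w_2)$.

For $\eps>0$ let
$$
\eta_\eps(x)=\Phi(\eps\log|x|),\qquad\text{where}\quad
\Phi(t)=\min\big(1,\max(0,2-t)\big).
$$
Then $0\le\eta_\eps\le1$, with $\eta_\eps=1$ for $|x|\le e^{1/\eps}$ and
$\eta_\eps=0$ for $|x|\ge e^{2/\eps}$. Since $\Phi$ is $1$-Lipschitz,
the mean oscillation of $\Phi(h)$ on a cube $Q$ is at most
$2\langle|\Phi(h)-\Phi(\langle h\rangle_Q)|\rangle_Q
\le2\langle|h-\langle h\rangle_Q|\rangle_Q$. As $\log|x|\in BMO$, this
gives
\begin{equation}\label{small}
\|\eta_\eps\|_{BMO}\lesssim\eps .
\end{equation}
Thus $\eta_\eps$ almost commutes with $T$, which lets us localize all
three variables at once.

\begin{lemma}\label{cutoff}
Let ${\bf w}\in{\bf A_p}$, $b\in C_c^\infty$ and $S=[b,T]_1$. Then the
operators $S_\eps(f,g)=\eta_\eps S(\eta_\eps f,\eta_\eps g)$ satisfy
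$\|S-S_\eps\|\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_\eps$ and take $\eps$ so small that $\eta b=b$. Then
$S_\eps(f,g)=\eta T(bf,\eta g)-bT(\eta f,\eta g)$, and the definition of
the commutators gives
\begin{align*}
(1+\eta)\,[\eta,T]_1(bf,g)&=T(bf,g)-\eta^2T(bf,g),\\
-\eta\,[\eta,T]_2(bf,g)&=\eta^2T(bf,g)-\eta T(bf,\eta g),\\
b\,[\eta,T]_1(f,\eta g)&=bT(\eta f,\eta g)-bT(f,\eta g),\\
b\,[\eta,T]_2(f,g)&=bT(f,\eta g)-bT(f,g).
\end{align*}
The right-hand sides add up to $S(f,g)-S_\eps(f,g)$. Applying
\eqref{bound} and \eqref{small} to the left-hand sides, we obtain
$\|S-S_\eps\|\lesssim\eps\|b\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
The hypotheses are symmetric in the two inputs, so we only consider
$S=[b,T]_1$. By \eqref{bound} and the definition of $CMO$ we may suppose
that $b\in C_c^\infty$, and by Lemma \ref{cutoff} it is enough to show
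that each $S_\eps$ is compact. Fix a cube $Q_0\supset\supp\eta_\eps$. It
suffices to prove the compactness of $\chi_{Q_0}S$ on pairs $(f,g)$
vanishing outside $Q_0$, and we restrict all operators to such pairs from
now on.

Divide $Q_0$ into finitely many non-overlapping closed cubes $Q$ of side
length $\delta$. Let $c_Q$ be the center of $Q$ and $3Q$ its concentric
triple, and put $f_Q=f\chi_{3Q}$ and $g_Q=g\chi_{3Q}$. Then
$\chi_{Q_0}S=D_\delta+\sum_QR_Q$, where
$$
D_\delta(f,g)=\sum_Q\chi_Q\,S(f_Q,g_Q),\qquad
R_Q(f,g)=\chi_Q\big(S(f,g)-S(f_Q,g_Q)\big).
$$
Since $\delta$ can be taken arbitrarily small, the theorem follows from
two claims:

\smallskip
(a) $\|D_\delta\|\lesssim\delta$, with a constant independent of
$\delta$;

(b) each $R_Q$ is compact.
\smallskip

To prove (a), let $a_Q=(b-b(c_Q))\chi_{3Q}$. Constants commute with $T$,
so $S(f_Q,g_Q)=[a_Q,T]_1(f_Q,g_Q)$ on $Q$. Moreover,
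$\|a_Q\|_{BMO}\le2\|a_Q\|_\infty\lesssim\delta\|\nabla b\|_\infty$. Using
\eqref{bound}, then H\"older's inequality with $p/p_1+p/p_2=1$, and
finally $\sum_Q\chi_{3Q}\le3^n$ a.e., we get
\begin{align*}
\|D_\delta(f,g)\|_{L^p(\nu_{\bf w})}^p
&\lesssim\delta^p\sum_Q\|f_Q\|_{L^{p_1}(w_1)}^p\|g_Q\|_{L^{p_2}(w_2)}^p\\
&\le\delta^p\Big(\sum_Q\|f_Q\|_{L^{p_1}(w_1)}^{p_1}\Big)^{p/p_1}
\Big(\sum_Q\|g_Q\|_{L^{p_2}(w_2)}^{p_2}\Big)^{p/p_2}\\
&\le3^n\delta^p\,\|f\|_{L^{p_1}(w_1)}^p\|g\|_{L^{p_2}(w_2)}^p .
\end{align*}

To prove (b), note that
$S(f,g)-S(f_Q,g_Q)=S(f-f_Q,g)+S(f_Q,g-g_Q)$. In each term on the right
one input vanishes on $3Q$, so \eqref{association} applies. Hence
$R_Q(f,g)$ agrees almost everywhere on $Q$ with the function
$$
F(x)=\iint_{(Q_0\times Q_0)\setminus(3Q\times3Q)}
(b(y)-b(x))K(x,y,z)f(y)g(z)\,dydz .
$$
For $x\in Q$ we have $|x-y|+|x-z|\ge\delta$ on the domain of integration.
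By \eqref{kernel}, the factor $(b(y)-b(x))K(x,y,z)$ is therefore bounded
and Lipschitz in $x\in Q$, uniformly in $(y,z)$. With H\"older's
inequality this yields
\begin{align*}
\sup_Q|F|+\operatorname{Lip}(F|_Q)
&\lesssim_{b,\delta}\int_{Q_0}|f|\,\int_{Q_0}|g|\\
&\le\sigma_1(Q_0)^{1/p_1'}\sigma_2(Q_0)^{1/p_2'}
\|f\|_{L^{p_1}(w_1)}\|g\|_{L^{p_2}(w_2)} .
\end{align*}
The weights $\sigma_1$, $\sigma_2$ and $\nu_{\bf w}$ are locally
integrable by \eqref{Ap}. So, as $f$ and $g$ range over the unit balls,
the functions $F$ form a precompact subset of $C(Q)$ by the
Arzel\`a--Ascoli theorem. Since
$\|\chi_QF\|_{L^p(\nu_{\bf w})}\le\nu_{\bf w}(Q)^{1/p}\sup_Q|F|$, the map
$F\mapsto\chi_QF$ is continuous from $C(Q)$ to $L^p(\nu_{\bf w})$, and
(b) follows.
\end{proof}

The iterated commutator requires no further estimates.

\begin{proof}[Proof of Theorem \ref{iterated}]
By \eqref{bound2} we may suppose that $b_2\in C_c^\infty$. Then $b_2$ is
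bounded, and both terms on the right of
$$
[{\bf b},T](f,g)=[b_1,T]_1(f,b_2g)-b_2\,[b_1,T]_1(f,g)
$$
are compact by Theorem \ref{single}.
\end{proof}

\section{Closing remarks}\label{closing}

1. The bounds \eqref{bound} and \eqref{bound2} are common to our proof
and to those in \cite{BDMT,COY,HL}, so the proofs differ in what they use
besides. The argument in \cite{BDMT} needs smooth truncations of the
kernel, the weighted bound for the bilinear maximal function, a Cotlar
inequality for the maximal truncated operator, the behavior of $A_p$
weights at infinity, and the weighted Fr\'echet--Kolmogorov criterion of
\cite{CC}. The conditions of the criterion are then checked a second time
for $[{\bf b},T]$. The proof by extrapolation is brief once its tools are
in place. In the version of \cite{HL}, these tools are the unweighted
compactness theorem of \cite{BT}, an interpolation theorem for compact
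bilinear operators, and a construction of auxiliary ${\bf A_p}$ weights
through the reverse H\"older inequality.

None of these is used in Section \ref{proofs}. There, \eqref{bound} is
applied to three kinds of symbols of small $BMO$ norm: the error in
approximating $b$ by a test function, the cutoff $\eta_\eps$, and the
local pieces $a_Q$. The exponents and weights never change, the case
$p\le1$ needs no separate treatment, and the unweighted theorem is
recovered by taking $w_1=w_2=1$.

\smallskip

2. Apart from \eqref{bound}, the condition ${\bf w}\in{\bf A_p}$ was used
only for the local integrability of $\sigma_1$, $\sigma_2$ and
$\nu_{\bf w}$. Even the formula defining $\nu_{\bf w}$ played no role.
Replacing $\nu_{\bf w}$ by $u$ in the proofs of Lemma \ref{cutoff} and
Theorem \ref{single} therefore proves the following statement, in which
no Muckenhoupt condition is assumed.

\begin{theorem}\label{general}
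Let ${\bf p}\in(1,\infty)\times(1,\infty)$, and let $w_1,w_2,u$ be
weights such that $w_1^{1-p_1'}$, $w_2^{1-p_2'}$ and $u$ are locally
integrable. Suppose that, for $j=1,2$ and all $a\in BMO$,
$$
\|[a,T]_j\|_{L^{p_1}(w_1)\times L^{p_2}(w_2)\to L^p(u)}
\lesssim\|a\|_{BMO}.
$$
Then $[b,T]_1$ and $[b,T]_2$ are compact between the same spaces for
every $b\in CMO$.
\end{theorem}

\end{document}
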